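\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\slo}{\underline{s}}
\newcommand{\shi}{\overline{s}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[Removable sets in double phase problems]{A sharp characterization of removable sets\\ in double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
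\subjclass[2020]{35B60, 35J60, 35J70}
\keywords{Double phase problems, Hausdorff measures, Measure data problems, Removable sets}

\begin{document}

\begin{abstract}
We characterize the removable sets for $\beta$-H\"older continuous solutions of double phase equations, $0<\beta<1$, as the null sets of an intrinsic Hausdorff measure, in the optimal range $q\le p+\alpha/(1-\beta)$. The condition is sufficient for all exponents, and also for systems with Musielak--Orlicz growth. Outside this range the critical dimension depends on the geometry of the weight, and for $p<n$ we find its two extreme values.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Carleson \cite{Ca}, a closed set is removable for $\beta$-H\"older continuous harmonic functions, $0<\beta<1$, exactly when its $(n-2+\beta)$-dimensional Hausdorff measure vanishes. Kilpel\"ainen and Zhong \cite{KZ} carried this over to nonlinear potential theory. For the $p$-Laplace equation the critical dimension is $s_p$, where
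\[
s_t:=n-t+\beta(t-1).
\]
We look for the corresponding characterization for the equation
\begin{equation}\label{eq}
-\diver A(x,Du)=0
\end{equation}
in a bounded open set $\Omega\subset\R^n$, $n\ge2$, when $A$ is governed by the double phase energy
\[
H(x,z):=|z|^p+a(x)|z|^q,\qquad 1<p<q<\infty,\quad 0\le a\in C^{0,\alpha}(\Omega),\quad 0<\alpha\le1 .
\]
The structure conditions are listed in \eqref{A}, and the model is
\begin{equation}\label{model}
A(x,z)=|z|^{p-2}z+a(x)|z|^{q-2}z .
\end{equation}
Throughout, $E$ is a relatively closed subset of $\Omega$, and
\[
E_0:=E\cap\{a=0\},\qquad E_+:=E\cap\{a>0\}.
\]
We say that $u\in C(\Omega)$ is \emph{$\beta$-H\"older at $E$} if for each compact $K\subset\Omega$ there is $C$ such that
\[
|u(x)-u(y)|\le C|x-y|^\beta\qquad\text{for } x\in E\cap K,\ y\in K .
\]
The set $E$ is \emph{$\beta$-removable} if every such function which solves \eqref{eq} in $\Omega\setminus E$ also solves it in $\Omega$. We write $\Hs_{H,\beta}$ for the Hausdorff measure generated by $r^{-\beta}\int_{B_{2r}}H(x,r^{\beta-1})\dx$, see Section~\ref{sec:haus}. For $s\le0$, $\Hs^s$ denotes the counting measure. Our main result is the following.

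\begin{theorem}\label{T1}
Assume \eqref{A}, let $0<\beta<1$, and suppose that
\begin{equation}\label{gap}
q\le p+\frac{\alpha}{1-\beta}.
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[(i)] $E$ is $\beta$-removable;
\item[(ii)] $\Hs_{H,\beta}(E)=0$;
\item[(iii)] $\Hs^{s_p}(E_0)=\Hs^{s_q}(E_+)=0$.
\end{itemize}
\end{theorem}

Whenever we show that a set is not removable, the function we construct belongs to $C^{0,\beta}_{\rm loc}(\Omega)$, and to $C^{0,\beta}(\overline\Omega)$ if $\Omega$ is connected. So our results also hold if removability is defined with these smaller classes.

Removability under nonstandard growth was studied in \cite{Ly} for variable exponents and in \cite{CL} for Orlicz growth; for parabolic equations see \cite{BESS}. For the double phase energy of \cite{Zh,CM}, our starting point is the theorem of Chlebicka and De Filippis \cite[Theorem~1]{CDF}. Assuming \eqref{A}, $q/p\le1+\alpha/n$ and $q<n$, they removed the null sets of the measure generated by $\int_{B_r}H(x,1/r)^\sigma\dx$, where $\sigma=1-\beta(p-1)/q$. In the two phases this gives the dimensions $n-p+\beta(p-1)p/q<s_p$ and $n-q+\beta(p-1)<s_q$. The best result known to us is due to Chlebicka and Karppinen \cite{CK}. They introduced the gauge used here and proved (ii)$\Rightarrow$(i) for strictly monotone scalar equations with Musielak--Orlicz growth, under the continuity condition (A1) and for $q\le n$. For $H$ this again amounts to $q/p\le1+\alpha/n$, which forces $q<p+\alpha$. Both papers follow the obstacle method of \cite{KZ}, and neither gives a converse for double phase equations.

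A converse calls for H\"older estimates with measure data. For Orlicz growth these are discussed in \cite{CGZ}. For double phase equations, potential estimates were recently proved by Baroni \cite{Ba}, who for $p\le n$ assumes $(q-1)/(p-1)<1+\alpha/(n-1)$; this too forces $q<p+\alpha$. The threshold in \eqref{gap} is known from the regularity theory of solutions that are \emph{assumed} to be H\"older continuous \cite{BCM,HO}. Here we have to produce such a solution, in a range where other solutions may be discontinuous \cite{ELM,FMM,BDS}.

It is natural to ask whether \eqref{gap} is needed at all. Set
\begin{equation}\label{exps}
\gamma:=\max\Big\{\beta,\,1-\frac{\alpha}{q-p}\Big\},\qquad
\slo:=\min\{s_p,s_q+\alpha\},\qquad \shi:=n-p+\gamma(p-1).
\end{equation}
Under \eqref{gap} we have $\slo=s_p=\shi$. Otherwise
\[
\slo=s_q+\alpha<s_p<\shi=n-1-\alpha\,\frac{p-1}{q-p}.
\]

\begin{theorem}\label{T2}
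Assume \eqref{A}, and let $0<\beta<1$ and $1<p<q<\infty$ be arbitrary.
\begin{itemize}
\item[(a)] If $\Hs^{\slo}(E_0)=\Hs^{s_q}(E_+)=0$, then $E$ is $\beta$-removable.
\item[(b)] If $E$ is $\beta$-removable, then $\Hs^{\shi}(E_0)=\Hs^{s_q}(E_+)=0$.
\end{itemize}
Suppose now that \eqref{gap} fails, that $\Omega=(-2,2)^n$, and that $A$ is given by \eqref{model}.
\begin{itemize}
\item[(c)] For $a(x)=|x_n|^\alpha$, the condition in {\rm(a)} is also necessary.
\item[(d)] If $p<n$, there are a weight $0\le a\in C^{0,\alpha}(\Omega)$ and a compact set $\mathcal C\subset\{a=0\}$ with $\Hs^{n-1}(\mathcal C)>0$ such that a closed set $E\subset\mathcal C$ is $\beta$-removable if and only if $\Hs^{\shi}(E)=0$.
\end{itemize}
\end{theorem}

Thus \eqref{gap} is the exact range of Theorem~\ref{T1} for every $p<n$ and all $\alpha,\beta$. Indeed, suppose it fails. By (c), a compact subset of $\{x_n=0\}$ of dimension in $(\slo,s_p)$ satisfies (iii) but not (i). By (d) and Lemma~\ref{lem:comp} below, a compact subset of $\mathcal C$ of dimension in $(s_p,\shi)$ satisfies (i) but neither (ii) nor (iii). The first example works for every $p$ with $s_p>0$. We make no claim about the optimality of $\shi$ for $p\ge n$. The restriction $\beta<1$ is also needed, since sets of positive length can be removable for Lipschitz harmonic functions in the plane \cite{DM}.

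The implication (ii)$\Rightarrow$(i), in contrast, always holds. The next result contains the removability theorems of \cite{CDF,CK}. It needs no continuity in $x$, no monotonicity and no upper bound on $q$, and it covers systems.

\begin{theorem}\label{T3}
Let $A$ and $\vp$ satisfy \eqref{growth} and \eqref{phi}, and let $0<\beta\le1$. If $\Hs_{\vp,\beta}(E)=0$, then every $u\in C(\Omega,\R^N)$ which is $\beta$-H\"older at $E$ and solves \eqref{eq} in $\Omega\setminus E$ is a solution in $\Omega$.
\end{theorem}

The necessary conditions come from an existence theorem for measure data.

\begin{theorem}\label{T4}
Assume \eqref{A}, let $\Omega$ be connected and let $0<\beta<1$. Let $\mu\ge0$ be a measure with compact support $K\subset\Omega$ such that $\mu(B_r)\le r^s$ for all balls of radius $r\le1$. Suppose that one of the following holds:
\begin{itemize}
\item[(I)] $s=\shi$;
\item[(II)] $s=s_q$ and $K\subset\{a>0\}$;
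\item[(III)] $s=s_q+\alpha<s_p$, $K\subset\{x_n=0\}$, and $A$ is given by \eqref{model} with $a(x)=|x_n|^\alpha$.
\end{itemize}
Then there are $t_0>0$ and $u\in C^{0,\beta}(\overline\Omega)\cap W^{1,p}(\Omega)$ with $H(\cdot,Du)\in L^1(\Omega)$ such that $-\diver A(x,Du)=t_0\mu$ in $\mathcal D'(\Omega)$ and $u$ is a solution to \eqref{eq} in $\Omega\setminus K$.
\end{theorem}

We do not use the obstacle problem. For Theorem~\ref{T3} we cover $E$ by a minimal family of dyadic cubes. Such a family satisfies a packing condition, familiar from the theory of Hausdorff content \cite{OV}, and this lets us close a Caccioppoli estimate across $E$. Theorem~\ref{T4} combines a continuity argument in the size of the datum with a blow-up in the manner of Simon \cite{Si}; case (III) also uses the method of Ishii and Lions \cite{IL}. As in \cite{Ca,KZ}, it is then applied to a Frostman measure. The weight in Theorem~\ref{T2}(d) repeats at all scales a configuration of cones touching at a point, which goes back to \cite{Zh,ELM}.

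Section~\ref{sec:pre} fixes the setting and lists the results we quote. Section~\ref{sec:haus} treats the intrinsic measures and proves Theorem~\ref{T3}. Theorem~\ref{T4} is proved in Section~\ref{sec:md}, and Theorems~\ref{T1} and~\ref{T2} in Section~\ref{sec:rem}.

\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions}
In the double phase case we use the structure conditions of \cite{CDF}. The field $A\colon\Omega\times\R^n\to\R^n$ is continuous and of class $C^1$ in $z\ne0$. For some $0<\nu\le L$, with $\partial$ the derivative in $z$,
\begin{equation}\label{A}
\begin{cases}
|A(x,z)|+|\partial A(x,z)||z|\le L\big(|z|^{p-1}+a(x)|z|^{q-1}\big),\\
\partial A(x,z)\xi\cdot\xi\ge\nu\big(|z|^{p-2}+a(x)|z|^{q-2}\big)|\xi|^2,\\
|A(x,z)-A(y,z)|\le L|a(x)-a(y)||z|^{q-1}.
\end{cases}
\end{equation}
Then $A(x,\cdot)$ is strictly monotone and, after decreasing $\nu$,
\begin{equation}\label{growth}
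A(x,0)=0,\qquad A(x,z)\cdot z\ge\nu\vp(x,|z|),\qquad |A(x,z)||z|\le L\vp(x,|z|)
\end{equation}
with $\vp(x,t)=H(x,t):=t^p+a(x)t^q$.

In Theorem~\ref{T3} we only assume that $A\colon\Omega\times\R^{N\times n}\to\R^{N\times n}$ and $\vp\colon\Omega\times[0,\infty)\to[0,\infty)$ are Carath\'eodory functions satisfying \eqref{growth} and, for some $q>1$,
\begin{equation}\label{phi}
\begin{cases}
\vp(x,t)/t\ \text{ is non-decreasing and }\ \vp(x,t)/t^q\ \text{ is non-increasing in } t>0,\\
\nu\le\vp(\cdot,1)\in L^1_{\rm loc}(\Omega).
\end{cases}
\end{equation}

\subsection{Notation}
The letter $c\ge1$ denotes a constant that may change from line to line. Unless stated otherwise, it may depend on the objects fixed in the statement being proved, but not on points, scales or approximation parameters. Further dependence is shown by a subscript. A cube $Q$ has side length $\ell(Q)$, and $\lambda Q$ is its concentric dilate. We write $x=(x',x_n)$, and $\rho_r$ is a standard radial mollifier supported in $B_r(0)$.

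\subsection{Functional setting}
A \emph{test function} in an open set $U\subset\Omega$ is a compactly supported $w\in W^{1,1}(U)$ with $\vp(\cdot,|Dw|)\in L^1(U)$. A \emph{solution} to \eqref{eq} in $U$ is a map $u\in W^{1,1}_{\rm loc}(U)$ such that $\vp(\cdot,|Du|)\in L^1_{\rm loc}(U)$ and
\[
\int_UA(x,Du)\cdot Dw\dx=0\qquad\text{for all test functions } w .
\]
For \eqref{model}, the solutions are the local minimizers of $\int(|Du|^p/p+a|Du|^q/q)\dx$. Under the hypotheses of \cite{CDF,CK} smooth functions are dense, so there it is the same to take $w\in C^\infty_c(U)$.

For $s\ge0$, $\eta\in[0,1]$ and $\eps\in(0,1]$ we have the Young inequality
\begin{equation}\label{young}
\eta^{q-1}|A(x,z)|\,s\le L\eps\,\eta^q\vp(x,|z|)+L\eps^{1-q}\vp(x,s).
\end{equation}
This is clear if $s\le\eps\eta|z|$ or $\eta|z|=0$. Otherwise $|z|<s/(\eps\eta)$, and \eqref{phi} gives $\vp(x,|z|)/|z|\le(\eps\eta)^{1-q}\vp(x,s)/s$.

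Let $u$ be a continuous solution, $u_0$ a constant and $0\le\eta\le1$ a scalar test function. Testing with $\eta^q(u-u_0)$ gives
\begin{equation}\label{cacc0}
\int\eta^q\vp(x,|Du|)\dx\le c\int\eta^{q-1}|A(x,Du)||u-u_0||D\eta|\dx .
\end{equation}
By \eqref{young} we obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\eta^q\vp(x,|Du|)\dx\le c\int\vp(x,|u-u_0||D\eta|)\dx,\qquad c=c(\nu,L,q).
\end{equation}
If the equation has a right-hand side $f$, the term $c\int\eta^q|u-u_0||f|\dx$ is to be added. In the scalar case, testing with truncations shows that continuous solutions obey the maximum and minimum principles.

\subsection{Double phase energy}
On balls where $a$ is comparable to a constant, the equation has Orlicz growth. We use the following consequences of Lieberman's theory \cite[Section~1 and Lemma~5.1]{Li}, combined with the Poincar\'e and Caccioppoli inequalities.

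\begin{lemma}\label{lem:Li}
Let \eqref{A} hold in a ball $B_r$ on which $\sup a\le\Lambda\inf a$.
\begin{itemize}
\item[(1)] Solutions to \eqref{eq} satisfy $\osc_{B_{r/2}}u\le cr\big(\fint_{B_r}|Du|^q\dx\big)^{1/q}$, with $c=c(n,p,q,\nu,L,\Lambda)$.
\item[(2)] If $a$ is constant, they satisfy $\sup_{B_{r/4}}|Du|\le cr^{-1}\osc_{B_r}u$, with $c=c(n,p,q,\nu,L)$.
\item[(3)] Let $\inf a>0$. A family of weak solutions to $-\diver A(x,Du)=f$, with $u$ bounded in $W^{1,q}(B_r)$ and $f$ bounded in $L^\infty(B_r)$, is bounded in $C^{1,\kappa}(B_{r/2})$ for some $\kappa>0$.
\end{itemize}
\end{lemma}

The next lemma is the existence theorem under the bounded slope condition.

\begin{lemma}[\cite{HS}]\label{lem:HS}
Let $B$ be a ball and $\phi\in C^\infty(\R^n)$. There is $\Lambda=\Lambda(\phi,B)$ such that, for every continuous monotone $A_0\colon\R^n\to\R^n$, the equation $\diver A_0(Dv)=0$ has a $\Lambda$-Lipschitz weak solution in $B$ with $v=\phi$ on $\partial B$.
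\end{lemma}

Finally, we need a Poincar\'e inequality whose constant does not depend on the weight.

\begin{lemma}[\cite{FNT}]\label{lem:FNT}
Let $S$ be a bounded open convex set and let $a>0$ be log-concave on $S$. For Lipschitz functions $u$,
\[
\inf_{u_0\in\R}\int_Sa|u-u_0|^q\dx\le c(q)(\diam S)^q\int_Sa|Du|^q\dx .
\]
\end{lemma}

By exhausting $S$, the inequality extends to bounded, locally Lipschitz functions.

\section{Intrinsic Hausdorff measures}\label{sec:haus}

For a ball with $B_{2r}\Subset\Omega$ and a set $F\subset\Omega$ we put
\[
h(B_r):=r^{-\beta}\int_{B_{2r}}\vp(x,r^{\beta-1})\dx,\qquad
\Hs_{\vp,\beta}(F):=\lim_{\delta\to0}\,\inf\sum_jh(B_j).
\]
The infimum is over all finite or countable covers of $F$ by such open balls of radius at most $\delta$. This is the measure of \cite{CK}, except that we integrate over the doubled ball. Under the hypotheses of \cite{CK} the two gauges are comparable.

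\begin{lemma}\label{lem:comp}
If $\Hs^{\slo}(E_0)=\Hs^{s_q}(E_+)=0$, then $\Hs_{H,\beta}(E)=0$. If $\Hs_{H,\beta}(E)=0$, then $\Hs^{s_p}(E_0)=\Hs^{s_q}(E_+)=0$.
\end{lemma}

\begin{proof}
For $r\le1$ and $x\in B_r$,
\[
c^{-1}\big(r^{s_p}+(a(x)-cr^\alpha)_+r^{s_q}\big)\le h(B_r)\le c\big(r^{s_p}+(a(x)+r^\alpha)r^{s_q}\big).
\]
So $c^{-1}r^{s_p}\le h(B_r)\le cr^{\slo}$ for balls meeting $E_0$. Since $s_q\le s_p$, $h(B_r)$ is comparable to $r^{s_q}$ for small balls meeting a given compact subset of $E_+$. Both $E_0$ and $E_+$ are $\sigma$-compact, and the lemma follows.
\end{proof}

We now show that the null sets of $\Hs_{\vp,\beta}$ are removable.

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix an open set $U\Subset\Omega$ and $\zeta_0\in C_c^\infty(\Omega)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $U$. Constants may depend on $\zeta_0$. Let $K:=E\cap\supp\zeta_0$, which we may assume non-empty. Take $\delta\in(0,1)$ so small that $|D\zeta_0|\le1/\delta$ and that the $3\sqrt n\,\delta$-neighbourhood of $K$ lies in a fixed compact subset of $\Omega$. Dyadic cubes are closed, and we put
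\[
h(Q):=\ell(Q)^{-\beta}\int_{3Q}\vp(x,\ell(Q)^{\beta-1})\dx\in(0,\infty).
\]

\emph{Step 1: a minimal cover.} A ball $B_r$ is covered by $c(n)$ dyadic cubes $Q$ of side comparable to $r$ with $3Q\subset B_{2r}$, and then $h(Q)\le ch(B_r)$. Hence $K$ has a finite cover by dyadic cubes which meet $K$, have side at most $\delta$, and satisfy $\sum h(Q)\le\delta$. Let $\ell_0$ be the smallest side that occurs. Among the finitely many covers of $K$ by dyadic cubes which meet $K$ and have sides in $[\ell_0,\delta]$, choose a cover $\mathcal F$ minimizing $\sum h(Q)$. Then
\begin{equation}\label{pack}
\sum_{Q\in\mathcal F}h(Q)\le\delta,\qquad \sum_{Q\in\mathcal F,\ Q\subset P}h(Q)\le h(P)
\end{equation}
for every dyadic cube $P$ with $\ell(P)\le\delta$ that meets $K$. Indeed, otherwise we could replace the cubes contained in $P$ by $P$.

For $Q\in\mathcal F$ take a Lipschitz function $0\le\zeta_Q\le1$ with $\zeta_Q=0$ on $\frac54Q$, $\zeta_Q=1$ outside $\frac32Q$ and $|D\zeta_Q|\le c/\ell(Q)$. Then $\zeta:=\min\{\zeta_0,\min_{\mathcal F}\zeta_Q\}$ has compact support in $\Omega\setminus E$. So the quantities
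\[
\mathcal E(Q):=\ell(Q)^{-\beta}\int_{\frac32Q}\zeta^q\vp(x,|Du|)\dx,\qquad
\Phi(Q):=\ell(Q)^{-1}\int_{\frac32Q}\zeta^{q-1}|A(x,Du)|\dx
\]
are finite, and so is $M:=\max_{\mathcal F}\Phi(Q)/h(Q)$.

\emph{Step 2: $M$ is bounded independently of $\delta$.} Fix $Q\in\mathcal F$, of side $\ell$. Let $\mathcal F(Q)$ consist of the cubes $Q'\in\mathcal F$ with $\ell(Q')\le\ell/8$ and $\frac32Q'\cap2Q\ne\emptyset$. Each of them lies in a dyadic cube $P$ of side $\ell/8$ such that $3P$ meets $2Q$, and hence $3P\subset3Q$. There are at most $24^n$ such cubes $P$, and $h(P)\le ch(Q)$ by \eqref{phi}. Thus \eqref{pack} gives
\begin{equation}\label{pack2}
\sum_{Q'\in\mathcal F(Q)}\Phi(Q')\le M\sum_{Q'\in\mathcal F(Q)}h(Q')\le cMh(Q).
\end{equation}
Moreover, almost everywhere in $2Q$,
\[
|D\zeta|\le\frac c\ell+\sum_{Q'\in\mathcal F(Q)}\frac c{\ell(Q')}\mathbf 1_{\frac32Q'} .
\]
Let $\eta$ be a cut-off function supported in $2Q$, with $\eta=1$ on $\frac32Q$ and $|D\eta|\le c/\ell$. If $x_Q\in Q\cap K$, then $|u-u(x_Q)|\le c\ell^\beta$ on $2Q$. By \eqref{cacc0} with the cut-off $\eta\zeta$,
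\[
\int(\eta\zeta)^q\vp(x,|Du|)\dx\le c\int_{2Q}(\eta\zeta)^{q-1}|A(x,Du)|\,\ell^{\beta-1}\dx+c\ell^\beta\sum_{Q'\in\mathcal F(Q)}\Phi(Q').
\]
We apply \eqref{young} to the first term on the right and absorb. With \eqref{pack2} this yields $\mathcal E(Q)\le c(1+M)h(Q)$. Using \eqref{young} again, with $s=\ell^{\beta-1}$,
\[
\Phi(Q)\le L\eps\,\mathcal E(Q)+L\eps^{1-q}h(Q)\le\big(c\eps(1+M)+L\eps^{1-q}\big)h(Q).
\]
Taking the maximum over $Q$ and choosing $\eps$ small, we find $M\le c$. By \eqref{pack},
\begin{equation}\label{flux}
\sum_{Q\in\mathcal F}\Phi(Q)\le c\delta .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{cacc0} with the cut-off $\zeta$, and by \eqref{flux},
\[
\int\zeta^q\vp(x,|Du|)\dx\le c\int\zeta^{q-1}|A(x,Du)||D\zeta_0|\dx+c\delta .
\]
By \eqref{young} the left-hand side is bounded independently of $\delta$. As $\delta\to0$ we have $\zeta\to1$ on $U\setminus E$, so Fatou's lemma gives $\vp(\cdot,|Du|)\in L^1(U\setminus E)$. Now $\vp(x,t)\ge\nu t$ for $t\ge1$. This implies that $Du\in L^1(U\setminus E)$, and also that $h(B_r)\ge r^{n-1}/c$ for $r\le1$. Hence $\Hs^{n-1}(E)=0$. Almost every line parallel to a coordinate axis therefore misses $E$, and so $u\in W^{1,1}(U)$.

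Let $w$ be a bounded test function in $U$. Testing with $\zeta^qw$ and using \eqref{flux}, we get
\[
\Big|\int\zeta^qA(x,Du)\cdot Dw\dx\Big|\le c\delta\|w\|_{L^\infty}.
\]
By \eqref{young}, $|A(\cdot,Du)||Dw|$ is integrable, and letting $\delta\to0$ gives $\int A(x,Du)\cdot Dw\dx=0$. Truncating the components of $w$ removes the assumption that it is bounded. Since $U$ was arbitrary, the proof is complete.
\end{proof}

\section{The measure data problem for the double phase energy}\label{sec:md}

The hypotheses of Theorem~\ref{T4} hold throughout this section.

\subsection{The approximating problems}
To avoid boundary regularity we work with periodic functions. Choose $T\ge8$ with $\Omega\subset(-T/8,T/8)^n$, and let $\mathbb T:=\R^n/T\mathbb Z^n$ and $r_0:=\sqrt n\,T$.

The set $I:=a(\Omega)$ is a bounded interval, possibly a point. By the third condition in \eqref{A}, $A(x,z)=F(a(x),z)$ for a map $F$ on $I\times\R^n$ that is Lipschitz in its first variable. We extend $F$ by continuity to $\overline I\times\R^n$. We extend $a$ to a periodic $C^{0,\alpha}$ function with values in $\overline I$, and put $A(x,z):=F(a(x),z)$ for all $x\in\R^n$. In case (III) we take instead $I=[0,T/2]$, the map $F$ given by \eqref{model}, and $a(x)=\dist(x_n,T\mathbb Z)^\alpha$. With $\bar a$ the midpoint of $I$, set
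\[
A_\eps(x,z):=F\big((1-\eps)a(x)+\eps\bar a,z\big)+\eps|z|^{q-2}z,\qquad0<\eps\le\tfrac12 .
\]
These fields satisfy \eqref{A}, with constants independent of $\eps$ and with the weight
\[
a_\eps:=(1-\eps)a+\eps(\bar a+1)\ge\max\{a/2,\eps\}.
\]

Take $g\in C_c^\infty((-T/2,T/2)^n\setminus\overline\Omega)$, even in $x_n$, with $\int g\dx=\mu(K)$. Let $f$ be the periodic extension of $\mu-g\dx$, and put $f_\eps:=f*\rho_\eps$. For $0\le t\le1$, the theory of monotone operators gives a unique $u_{\eps,t}\in W^{1,q}(\mathbb T)$ of mean zero with
\[
-\diver A_\eps(x,Du_{\eps,t})=tf_\eps .
\]
For fixed $\eps$, these functions are bounded in $W^{1,q}(\mathbb T)$, and hence in some $C^{1,\kappa}(\mathbb T)$ by Lemma~\ref{lem:Li}(3). By uniqueness, $t\mapsto u_{\eps,t}$ is continuous into $C^1(\mathbb T)$, $u_{\eps,0}=0$, and in case (III) $u_{\eps,t}$ is even in $x_n$.

We next fix a periodic Lipschitz function $0\le\psi\le1$. In case (I) let $\psi\equiv0$, and in case (III) let $\psi\equiv1$. In case (II) let $\psi=1$ on the $2\eps_0$-neighbourhood of $K$, for some $\eps_0\in(0,1/2]$, and let $\supp\psi\subset\{a>0\}$. In the other two cases put $\eps_0=1/2$. From now on $\eps\le\eps_0$. The expected size of the gradient on $B_r(y)$ is
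\[
k=k(y,r):=r^{\gamma-1}+\psi(y)r^{\beta-1},\qquad0<r\le r_0 .
\]
Since $(1-\gamma)(q-p)\le\alpha$, in cases (I) and (II) we have the alternative
\begin{equation}\label{alt}
r^\alpha k^{q-p}\le c\ \ \text{ if }\psi(y)=0,\qquad a(y)\ge1/c\ \ \text{ if }\psi(y)>0 .
\end{equation}
In all three cases, for $R\ge1$,
\begin{equation}\label{mass}
\int_{B_{Rr}(y)}|f_\eps|\dx\le c_Rr^{n-1}\big(k^{p-1}+(a(y)+r^\alpha)k^{q-1}\big).
\end{equation}
Indeed, the left-hand side is always at most $c_Rr^s$. In case (II) with $\psi(y)<1$ it is at most $c_Rr^n$, because $y$ is then at distance at least $\eps_0$ from the support of the mollified periodic extension of $\mu$. On the right-hand side, $r^{n-1}k^{p-1}\ge r^{\shi}$ always, and $r^{n-1}k^{q-1}\ge r^{s_q}$ when $\psi(y)=1$.

For periodic functions we define the seminorm
\[
\mathcal N(u):=\sup_{0<|x-y|\le r_0}\frac{|u(x)-u(y)|}{|x-y|^\gamma+\psi(y)|x-y|^\beta}.
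\]
By periodicity, the restriction $|x-y|\le r_0$ does not affect the supremum. We have $[u]_{C^{0,\beta}}\le c\mathcal N(u)\le c\|Du\|_{L^\infty}$. Since $\gamma<1$, the supremum is attained if $u\in C^1(\mathbb T)$.

\subsection{Regularity for the approximating problems}
We begin with a Liouville theorem, needed only in case (III).

\begin{lemma}\label{lem:liou}
Let $\omega(x):=|x_n|^\alpha+b$ with $b\ge0$. Let $v\colon\R^n\to\R$ be even in $x_n$, with $[v]_{C^{0,\beta}(\R^n)}<\infty$. Suppose that $v$ has the following property, and that so does $-v$: if $B$ is a ball, $\phi$ is Lipschitz on $\overline B$, $v<\phi$ on $\partial B$, and
\begin{equation}\label{super}
-\diver(\omega|D\phi|^{q-2}D\phi)\ge\sigma\omega\quad\text{in }\mathcal D'(B)\text{ for some }\sigma>0,
\end{equation}
then $v\le\phi$ in $B$. Then $v$ is constant.
\end{lemma}

\begin{proof}
Where $x_n>0$, $\phi$ is smooth and $D\phi\ne0$, the divergence in \eqref{super} equals $\omega|D\phi|^{q-2}\mathcal L\phi$, with
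\[
\mathcal L\phi:=\tr\big(M(D\phi)D^2\phi\big)+d(x_n)\partial_n\phi,\quad
M(\xi):={\rm Id}+(q-2)\frac{\xi\otimes\xi}{|\xi|^2},\quad d(t):=\frac{\alpha t^{\alpha-1}}{t^\alpha+b}.
\]
The function $d$ is non-increasing and $0<d(t)\le1/t$. The hypothesis implies that $\mathcal Lv=0$ in $\{x_n>0\}$ in the viscosity sense, for test functions with non-zero gradient.

\emph{Step 1: the boundary condition.} Let a smooth $\phi_0$ touch $v$ from above, relative to $\{x_n\ge0\}$, at a point of $\{x_n=0\}$, say the origin. We claim that $\partial_n\phi_0(0)\ge0$. Suppose that $\partial_n\phi_0(0)=-2\tau<0$, and put
\[
\phi(x):=v(0)+D_{x'}\phi_0(0)\cdot x'-\tau|x_n|+C_1|x'|^2-C_2x_n^2 .
\]
Choose $C_1$ large, then $C_2$ large, and then a small ball $B$ centred at $0$. We obtain $\phi>v$ on $\overline B\setminus\{0\}$, and $\partial_n\phi\le-\tau$ and $\mathcal L\phi\le-1$ on $B\cap\{x_n>0\}$. The concave crease along $\{x_n=0\}$ contributes a non-negative measure to the left-hand side of \eqref{super}, so \eqref{super} holds. Subtracting a small constant from $\phi$ contradicts the hypothesis. This proves the claim, which applies to $-v$ as well.

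\emph{Step 2: doubling of variables.} Suppose that $v$ is not constant. Fix $\beta'\in(\beta,1)$ and let $W(z):=\tau|z|^{\beta'}$, with $\tau>0$ so small that $v(x)-v(y)-W(x-y)>0$ for some $x,y\in\{x_n\ge0\}$. Let $\pi(x):=(1+|x-e_n|^2)^{1/2}$. For small $\delta>0$ the function
\[
v(x)-v(y)-W(x-y)-\delta\pi(x)-\delta\pi(y),\qquad x_n,y_n\ge0,
\]
attains its maximum at some $(x,y)$, and the maximum is at least $1/c$. As $\beta<\beta'$, it follows that $1/c\le|x-y|\le c$. Here and below $c$ is independent of $\delta$. The vector $\xi:=DW(x-y)$ is a positive multiple of $e:=(x-y)/|x-y|$, and $1/c\le|\xi|\le c$.

If $x_n=0$, then $\xi_n+\delta\partial_n\pi(x)<0$, against Step 1. If $y_n=0$, then $-\xi_n+\delta\partial_n\pi(y)<0$, against Step 1 for $-v$. So $x_n,y_n>0$.

The matrix $D^2W(x-y)$ is bounded, and $D^2W(x-y)e\cdot e\le-1/c$. Apply the theorem on sums \cite[Theorem~3.2]{CIL} with a small parameter independent of $\delta$. It gives $(\xi,X)\in\overline J^{2,+}(v-\delta\pi)(x)$ and $(\xi,Y)\in\overline J^{2,-}(v+\delta\pi)(y)$ with
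\[
|X|+|Y|\le c,\qquad X\le Y,\qquad(X-Y)e\cdot e\le-1/c .
\]
The first two derivatives of $\pi$ are bounded, and $d(z_n)\partial_n\pi(z)\le1$ whenever $z_n>0$. Subtracting the viscosity inequalities at $x$ and $y$, we thus find
\[
0\le\tr\big(M(\xi)(X-Y)\big)+\big(d(x_n)-d(y_n)\big)\xi_n+c\delta .
\]
The first term is at most $-1/c$. The second is non-positive, since $\xi_n$ has the sign of $x_n-y_n$. For small $\delta$ this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:apriori}
There are $\lambda>0$ and $t_0\in(0,1]$ such that $\mathcal N(u_{\eps,t_0})\le\lambda$ for all $\eps\le\eps_0$.
\end{proposition}

\begin{proof}
The function $t\mapsto\mathcal N(u_{\eps,t})$ is continuous and vanishes at $0$. So it suffices to find $\lambda$ and $t_0$ such that $\mathcal N(u_{\eps,t})\ne\lambda$ for all $\eps\le\eps_0$ and $t\le t_0$. Suppose that there are none. Put $\lambda_j:=1/j$ in cases (I) and (II), and $\lambda_j:=j$ in case (III). Then there are $u_j=u_{\eps_j,t_j}$ with $t_j\le j^{-q}$ and $\mathcal N(u_j)=\lambda_j$. We pass to subsequences without relabelling.

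\emph{Step 1: blow-up.} Let the supremum defining $\mathcal N(u_j)$ be attained at $(x_j,y_j)$. Set $r_j:=|x_j-y_j|\le r_0$ and
\[
k_j:=\lambda_jk(y_j,r_j),\qquad m_j:=k_j^{p-1}+\big(a_{\eps_j}(y_j)+r_j^\alpha\big)k_j^{q-1},\qquad\theta_j:=\frac{r_j^\alpha k_j^{q-1}}{m_j}\in(0,1),
\]
\[
v_j(x):=\frac{u_j(y_j+r_jx)-u_j(y_j)}{r_jk_j},\qquad\tilde A_j(x,z):=\frac{A_{\eps_j}(y_j+r_jx,k_jz)}{m_j}.
\]
Then $v_j(0)=0$, and $|v_j(z_j)|=1$ at the unit vector $z_j:=(x_j-y_j)/r_j$. By \eqref{mass} and $\lambda_j\ge1/j$,
\begin{equation}\label{resc}
-\diver\tilde A_j(x,Dv_j)=g_j,\qquad\|g_j\|_{L^1(B_R)}\le c_Rt_jj^{q-1}\to0\quad\text{for every }R\ge1 .
\end{equation}
As $\psi$ is bounded and Lipschitz, $\psi(y_j+r_jy)\le\psi(y_j)+c(r_jR)^{\gamma-\beta}$ for $y\in B_R$. Hence, for $x,y\in B_R$,
\[
|v_j(x)-v_j(y)|\le\frac{r_j^\gamma|x-y|^\gamma+\psi(y_j+r_jy)r_j^\beta|x-y|^\beta}{r_j^\gamma+\psi(y_j)r_j^\beta}\le cR^{\gamma-\beta}|x-y|^\beta .
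\]
So we may assume that $v_j\to v$ locally uniformly, with $\osc_{B_R}v\le cR^\gamma$, and that $\theta_j\to\theta\in[0,1]$.

In cases (I) and (II) we have $\theta=0$. To see this, note that $\theta_j\le r_j^\alpha k_j^{q-p}$. If $\psi(y_j)=0$, this is at most $c\lambda_j^{q-p}$ by \eqref{alt}. If $\psi(y_j)>0$, then \eqref{alt} also gives $\theta_j\le cr_j^\alpha$; and along a subsequence either $r_j\to0$, or $r_j$ is bounded below and $k_j\to0$.

\emph{Step 2: $\theta=0$ is impossible.} Suppose $\theta=0$ and fix $R\ge8$. By \eqref{A}, for $x\in B_R$ and large $j$,
\begin{equation}\label{frozen}
|\tilde A_j(x,z)-\tilde A_j(0,z)|\le c_R\theta_j|z|^{q-1},\qquad
\partial\tilde A_j(x,z)\xi\cdot\xi\ge c^{-1}\min\{|z|^{p-2},|z|^{q-2}\}|\xi|^2 .
\end{equation}
Choose a smooth $\phi$ with $|\phi-v|<1/4$ on $\overline{B_R}$. Let $\bar v_j$ be the solution of $\diver\tilde A_j(0,D\bar v_j)=0$ in $B_R$ with boundary values $\phi$ given by Lemma~\ref{lem:HS}. Then $|D\bar v_j|\le\Lambda$, with $\Lambda$ independent of $j$. The maximum principle and Lemma~\ref{lem:Li}(2), applied to $k_j\bar v_j$, give
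\begin{equation}\label{lip}
|D\bar v_j|\le c_0R^{\gamma-1}\quad\text{in }B_2,
\end{equation}
with $c_0$ independent of $j$ and $R$. The functions
\[
w_j:=(v_j-\bar v_j-\tfrac14)_+-(\bar v_j-v_j-\tfrac14)_+
\]
are Lipschitz, uniformly bounded and equicontinuous, and they vanish on $\partial B_R$ for large $j$. We test both equations with $w_j$. By \eqref{resc} and \eqref{frozen},
\begin{align*}
&\int_{B_R}\big(\tilde A_j(x,Dv_j)-\tilde A_j(x,D\bar v_j)\big)\cdot Dw_j\dx\\
&\qquad=\int_{B_R}g_jw_j\dx+\int_{B_R}\big(\tilde A_j(0,D\bar v_j)-\tilde A_j(x,D\bar v_j)\big)\cdot Dw_j\dx
\le o(1)\big(1+\|Dw_j\|_{L^1}\big).
\end{align*}
Almost everywhere, $Dw_j$ equals $0$ or $Dv_j-D\bar v_j$. So the first integrand is non-negative. Given $\sigma>0$, it is at least $|Dw_j|/c_{\sigma,\Lambda}$ wherever $|Dw_j|\ge\sigma$. This follows by integrating the ellipticity bound in \eqref{frozen} over the initial part, of length $\sigma$, of the segment from $D\bar v_j$ to $Dv_j$. Therefore
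\[
\|Dw_j\|_{L^1}\le\sigma|B_R|+o(1)\big(1+\|Dw_j\|_{L^1}\big).
\]
As $\sigma$ is arbitrary, $w_j\to0$ in $W^{1,1}_0(B_R)$, and hence uniformly. With \eqref{lip} we get
\[
1=|v_j(z_j)-v_j(0)|\le\tfrac12+o(1)+c_0R^{\gamma-1},
\]
which is false for large $R$. This settles cases (I) and (II).

\emph{Step 3: $\theta>0$ is impossible in case {\rm(III)}.} Testing the equation of $u_j$ with $u_j$ gives $\int_{\mathbb T}|Du_j|^p\dx\le c\osc u_j\le cj$. So $u_j/j\to0$ in $W^{1,p}(\mathbb T)$, and uniformly, since $\mathcal N(u_j/j)=1$. As $r_j^\beta\le\osc(u_j/j)$, we have $r_j\to0$. Moreover,
\[
k_j^{p-1}/m_j\le r_j^{-\alpha}k_j^{p-q}\le j^{p-q}r_j^{(1-\beta)(q-p)-\alpha}\to0 .
\]
If $\theta>0$, then $a_{\eps_j}(y_j)\le cr_j^\alpha$. Hence $\eps_j\le cr_j^\alpha$, and $y_j$ lies within distance $cr_j$ of a hyperplane of $\{x_n\in T\mathbb Z\}$. After bounded translations in the variable $x_n$, we may therefore assume that $v_j$ is even in $x_n$ and that
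\[
\tilde A_j(x,z)\to\tilde A(x,z):=\theta(|x_n|^\alpha+b)|z|^{q-2}z
\]
locally uniformly, for some $b\ge0$. The limit $v$ is even and not constant. Since $[u_j]_{C^{0,\beta}}\le cj$ and $r_jk_j\ge jr_j^\beta$, we also have $[v]_{C^{0,\beta}(\R^n)}\le c$.

The Caccioppoli inequality for \eqref{resc} bounds $\int_{B_R}|x_n|^\alpha|Dv_j|^q\dx$ uniformly in $j$. As $\alpha<(1-\beta)(q-p)<q-1$, H\"older's inequality shows that $Dv_j$ is bounded in $L^1_{\rm loc}$. Now let $B$, $\phi$ and $\sigma$ be as in Lemma~\ref{lem:liou}. For large $j$, $w_j:=(v_j-\phi)_+$ vanishes on $\partial B$. By monotonicity,
\begin{align*}
\theta\sigma\int_B\omega w_j\dx&\le\int_B\tilde A(x,D\phi)\cdot Dw_j\dx=\int_B\tilde A_j(x,D\phi)\cdot Dw_j\dx+o(1)\\
&\le\int_B\tilde A_j(x,Dv_j)\cdot Dw_j\dx+o(1)=\int_Bg_jw_j\dx+o(1)\to0 .
\end{align*}
So $v\le\phi$ in $B$. The same argument applies to $-v$. By Lemma~\ref{lem:liou}, $v$ is constant, a contradiction.
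\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
Write $u_\eps:=u_{\eps,t_0}$. By Proposition~\ref{prop:apriori} these functions are bounded in $C^{0,\beta}(\mathbb T)$, and testing with $u_\eps$ bounds $\int_{\mathbb T}H(x,Du_\eps)\dx$. Along a sequence $\eps\to0$ they converge, uniformly and weakly in $W^{1,p}$, to some $u\in C^{0,\beta}(\mathbb T)$ with $H(\cdot,Du)\in L^1(\mathbb T)$. Put $G:=A(\cdot,Du)$. Some care is needed in the limit, because smooth functions need not be dense in the energy space.

\emph{Step 1: mollification.} Let $e_r(x):=\fint_{B_r(x)}H(y,Du)\dy$, so that $e_r\to H(\cdot,Du)$ in $L^1(\mathbb T)$. We claim that in cases (I) and (II), for small $r$ and all $z\in\R^n$,
\begin{equation}\label{moll}
H\big(x,Du*\rho_r(x)\big)\le ce_r(x),\qquad|G*\rho_r(x)||z|\le c\big(e_r(x)+H(x,z)\big).
\end{equation}
For the first bound compare \cite{BCM}. Fix $x$ with $e_r(x)>0$, the other case being trivial, and let $k=k(x,r)$. On $B_{2r}(x)$ we have $|u_\eps-u_\eps(x)|\le crk$. The Caccioppoli inequality for $u_\eps$, \eqref{mass}, lower semicontinuity and \eqref{alt} give
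\[
e_r(x)\le c\big(k^p+(a(x)+r^\alpha)k^q\big)\le cH(x,k).
\]
So the number $\tau>0$ defined by $H(x,\tau)=e_r(x)$ is at most $ck$. By \eqref{alt}, $H(y,\tau)$ is then comparable to $H(x,\tau)$ for $y\in B_r(x)$ and small $r$. We average over $B_r(x)$ the pointwise inequalities
\[
|Du|\le\tau+\tau\frac{H(y,Du)}{H(y,\tau)},\qquad\tau|G|\le L\big(H(y,Du)+H(y,\tau)\big).
\]
This gives $|Du*\rho_r(x)|\le c\tau$ and $|G*\rho_r(x)|\le cH(x,\tau)/\tau$, and \eqref{moll} follows.

In case (III), $a$ is a Muckenhoupt $A_q$ weight, since $\alpha<q-1$. So mollifications converge in $L^p\cap L^q(a\dx)$. In all three cases, then, $H(\cdot,Du*\rho_r)$ is equi-integrable along any sequence $r\to0$.

\emph{Step 2: the equation.} We use Minty's argument. For $\phi\in C^\infty(\mathbb T)$, monotonicity gives $\int_{\mathbb T}A_\eps(x,D\phi)\cdot D(u_\eps-\phi)\dx\le t_0\int_{\mathbb T}f_\eps(u_\eps-\phi)\dx$. Letting $\eps\to0$,
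\[
\int_{\mathbb T}A(x,D\phi)\cdot D(u-\phi)\dx\le t_0\int_{\mathbb T}(u-\phi)\,{\rm d}f .
\]
Take $\phi=u*\rho_r-\sigma\eta$ with $\eta\in C^\infty(\mathbb T)$ and $\sigma>0$, and let $r\to0$ by Step 1 and Vitali's theorem. Dividing by $\sigma$ and letting $\sigma\to0$, we find $\int G\cdot D\eta\dx\le t_0\int\eta\,{\rm d}f$. The same holds for $-\eta$. Hence $-\diver G=t_0\mu$ in $\mathcal D'(\Omega)$.

\emph{Step 3: general test functions.} Let $w$ be a test function in $\Omega\setminus K$. For small $r$, Step 2 gives
\[
\int(G*\rho_r)\cdot Dw\dx=\int G\cdot(Dw*\rho_r)\dx=0 .
\]
In cases (I) and (II) we let $r\to0$ in the first integral, using \eqref{moll} and Vitali's theorem. In case (III) we do so in the second, using the convergence in $L^p\cap L^q(a\dx)$. Thus $\int G\cdot Dw\dx=0$, and $u$ is a solution in $\Omega\setminus K$.\qed

\section{Removable sets}\label{sec:rem}

\subsection{An auxiliary result}
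We construct a weight for which continuity of a solution improves by itself to H\"older continuity.

\begin{proposition}\label{prop:ex}
Let $1<p<n$, $q>p+\alpha$, $\gamma=1-\alpha/(q-p)$ and $\Omega=(-2,2)^n$. There are $0\le a\in C^{0,\alpha}(\Omega)$ and a compact set $\mathcal C\subset\{a=0\}$ with $\Hs^{n-1}(\mathcal C)>0$ such that the following holds. If $u\in C(\Omega)$ solves \eqref{eq}, \eqref{model} in $\Omega\setminus\mathcal C$, then $u$ is $\gamma$-H\"older at $\mathcal C$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Let $\tau:=2^{-n/(n-1)}\in[1/4,1/2)$ and $\sigma:=(1/2-\tau)/10$. The children of $Q_0:=(-1,1)^n$ are the $2^n$ open cubes of half side $\tau$ centred at the points $(\pm\frac12,\dots,\pm\frac12)$. Iterating by similarity, we obtain cubes of generation $i$ with half side $r_i:=\tau^i$. They define a self-similar Cantor set $\mathcal C$ with $0<\Hs^{n-1}(\mathcal C)<\infty$. Let $b_Q$ be the centre of the top face of a cube $Q$. If $Q$ has half side $r$ and $Q'$ runs over its children, put
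\[
P_Q:=Q\setminus\bigcup_{Q'}\overline{Q'},\qquad\mathcal T_Q:=\{b_Q\}\cup\bigcup_{Q'}\{b_{Q'}\}.
\]
The open sets $P_Q$ are disjoint and $\overline{P_Q}\cap\mathcal C=\emptyset$. For $b\in\mathcal T_Q$, the set $P_Q\cap B_{10\sigma r}(b)$ is a half-ball.

Let $\delta=\delta(n,p,q)\in(0,1)$ be the number chosen in Step 2, and let $\kappa:=(1+\delta^2)^{-1/2}$. On $P_Q$ define
\[
d:=\dist(\cdot,\partial P_Q),\quad m:=\min\{\sigma r,\kappa\dist(\cdot,\mathcal T_Q)\},\quad a:=(d-m)_+^\alpha,\quad\chi_Q:=\min\{1,d/m\}.
\]
Set $a=0$ outside the union of the sets $P_Q$, and $\chi_Q=0$ outside $P_Q$. Then $a^{1/\alpha}$ is $2$-Lipschitz, so $a\in C^{0,\alpha}(\Omega)$, and $a=0$ on $\mathcal C$. The function $\chi_Q$ is locally Lipschitz away from $\mathcal T_Q$, and $|D\chi_Q|\le2/m$ on $P_Q$. Since $p<n$, it belongs to $W^{1,p}$, with $\int|D\chi_Q|^p\dx\le cr^{n-p}$. Moreover $\chi_Q=1$ on $P_Q\cap\{a>0\}$, so $a|D\chi_Q|=0$ almost everywhere. Hence $\chi_Q$ is a test function in $\Omega\setminus\mathcal C$. With $O_Q:=\osc_{P_Q}u$, inequality \eqref{cacc} gives
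\begin{equation}\label{cell}
\int_{P_Q}a|Du|^q\dx\le cO_Q^pr^{n-p}.
\end{equation}

\emph{Step 2: decay near $\mathcal T_Q$.} Fix $b\in\mathcal T_Q$. Use coordinates in which $b=0$ and $P_Q$ is locally $\{x_n>0\}$. On $P_Q\cap B_{\sigma r}$ we have $a=(x_n-\kappa|x|)_+^\alpha$. This function is positive exactly on the cone $\{|x'|<\delta x_n\}$, and it is log-concave there. For $s\le\sigma r/2$ put
\[
V_s:=\{|x'|<\delta x_n,\ x_n<s\},\qquad e(s):=\int_{V_s}a|Du|^q\dx .
\]
Let $s\le\sigma r/4$. The set $S:=V_{(1+\delta)s}\setminus\overline{V_s}$ is convex, with $\diam S\le5\delta s$, and $u$ is locally Lipschitz in $S$ by Lemma~\ref{lem:Li}(3). Let $\eta(x):=\eta_1(|x_n|)\eta_2(|x'|)$, where $\eta_1$ and $\eta_2$ drop linearly from $1$ to $0$ on $[s,(1+\delta)s]$ and on $[2s,3s]$, respectively. Then $\supp\eta\subset B_{4s}$, and $|D\eta|\le(\delta s)^{-1}\mathbf 1_S$ almost everywhere in the cone. Choose $u_0$ optimal in Lemma~\ref{lem:FNT}, so that $|u-u_0|\le O_Q$ on $P_Q$. By \eqref{cacc} with the cut-off $\chi_Q\eta$,
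\begin{align*}
e(s)&\le\frac{c(p,q)}{(\delta s)^q}\int_Sa|u-u_0|^q\dx+c_\delta O_Q^ps^{n-p}\\
&\le c_1\big(e((1+\delta)s)-e(s)\big)+c_\delta O_Q^ps^{n-p},
\end{align*}
where $c_1=c_1(p,q)$ does not depend on $\delta$. We fix $\delta$ so that
\[
\vartheta:=\frac{c_1}{1+c_1}(1+\delta)^n<1 .
\]
Filling the hole as in \cite{Wi}, we see that $J(s):=s^{p-n}e(s)$ satisfies $J(s)\le\vartheta J((1+\delta)s)+cO_Q^p$. By \eqref{cell}, $J\le cO_Q^p$ on $[\sigma r/4,\sigma r/2]$. Iteration yields
\begin{equation}\label{tip}
e(s)\le cO_Q^ps^{n-p}\qquad\text{for }0<s\le\sigma r/2 .
\end{equation}

\emph{Step 3: oscillation on a connected core.} Let $\Gamma_Q$ be the union of $\{x\in P_Q:d(x)\ge2\sigma r\}$ and of the segments $\{x'=0,\ 0\le x_n\le2\sigma r\}$, one for each $b\in\mathcal T_Q$. This is a compact connected set containing $\mathcal T_Q$. For $s\le\sigma r/4$, the ball $B_{\delta s/4}(se_n)$ lies in $V_{2s}$, and $a$ is comparable to $s^\alpha$ on it. By Lemma~\ref{lem:Li}(1) and \eqref{tip},
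\[
\osc_{B_{\delta s/8}(se_n)}u\le c\big(s^{q-p-\alpha}O_Q^p\big)^{1/q}.
\]
Since $q-p-\alpha=(q-p)\gamma>0$, we can sum this over a geometric chain of overlapping balls. The chain reaches $b$ because $u$ is continuous. The rest of $\Gamma_Q$ is covered by at most $c$ balls of radius $r/c$ whose doubles lie in $P_Q\cap\{a\ge r^\alpha/c\}$. On these we use Lemma~\ref{lem:Li}(1) and \eqref{cell}. Let $X_i$ be the maximum of $O_Q/r_i^\gamma$ over the cubes of generation $i$. For such cubes we have shown that
\begin{equation}\label{core}
\osc_{\Gamma_Q}u\le c\big(r_i^{(q-p)\gamma}O_Q^p\big)^{1/q}\le cr_i^\gamma X_i^{p/q}.
\end{equation}

\emph{Step 4: conclusion.} Let $Q$ have generation $i\ge1$ and parent $\hat Q$, and consider the collar
\[
U_Q:=\{x\notin Q:\dist(x,Q)<2\sigma r_{i-1}\}\cup\{x\in Q:\dist(x,\partial Q)<2\sigma r_i\}.
\]
It is open and compactly contained in $\Omega\setminus\mathcal C$, and $\partial U_Q\subset\Gamma_Q\cup\Gamma_{\hat Q}$. Both cores contain $b_Q$. By \eqref{core} and the maximum principle,
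\[
|u-u(b_Q)|\le cr_i^\gamma\max\{X_{i-1},X_i\}^{p/q}\qquad\text{on }U_Q .
\]
The set $P_Q$ is covered by $\Gamma_Q$, $U_Q$ and the collars of the children of $Q$. Hence
\[
X_i\le c\max\{X_{i-1},X_i,X_{i+1}\}^{p/q},\qquad i\ge1 .
\]
So $Y_i:=\max\{1,X_0,\dots,X_i\}$ satisfies $Y_i\le cY_{i+1}^{p/q}$, and therefore $Y_i\le c^{q/(q-p)}Y_{i+j}^{(p/q)^j}$ for all $j$. As $u$ is bounded on $\overline{Q_0}$, we have $Y_{i+j}\le c\tau^{-(i+j)}$. Letting $j\to\infty$ shows that $(Y_i)$ is bounded. Thus $O_Q\le cr_i^\gamma$ for cubes of generation $i$. Summing over the later generations and using continuity, we get $\osc_{\overline Q}u\le cr_i^\gamma$.

Let $x\in\mathcal C$, and let $Q$ be the cube of generation $i$ containing $x$. Then $B_{10\sigma r_i}(x)\subset Q$, so the oscillation of $u$ on this ball is at most $cr_i^\gamma$. As this holds for all $i$, $u$ is $\gamma$-H\"older at $\mathcal C$.
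\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Part (a) follows from Lemma~\ref{lem:comp} and Theorem~\ref{T3}.

For (b) and (c) we must show that $E$ is not $\beta$-removable in each of three situations: $\Hs^{\shi}(E_0)>0$; $\Hs^{s_q}(E_+)>0$; and, under the hypotheses of (c), $\Hs^{s_q+\alpha}(E_0)>0$. Let $s$ be the exponent in question. The set in question has a compact subset of positive $\Hs^s$-measure that lies in one component $\Omega'$ of $\Omega$. By Frostman's lemma \cite[Theorem~8.8]{Ma}, this subset carries a measure $\mu\ne0$ with $\mu(B_r)\le r^s$ for $r\le1$. If $s\le0$, we take a Dirac mass instead. Apply Theorem~\ref{T4} in $\Omega'$, in case (I), (II) or (III) respectively, and extend $u$ by zero to the other components. Then $u\in C^{0,\beta}_{\rm loc}(\Omega)$ is a solution in $\Omega\setminus E$. It is not a solution in $\Omega$, since $t_0\mu\ne0$.

For (d), note that the failure of \eqref{gap} gives $q>p+\alpha$ and $\gamma=1-\alpha/(q-p)$. Take $a$ and $\mathcal C$ from Proposition~\ref{prop:ex}. Necessity is part (b). Conversely, let $E\subset\mathcal C$ be closed with $\Hs^{\shi}(E)=0$, and let $u\in C(\Omega)$ be a solution in $\Omega\setminus E$. By Proposition~\ref{prop:ex}, $u$ is $\gamma$-H\"older at $E$. When $\beta$ is replaced by $\gamma$ in \eqref{exps}, the exponent $\slo$ becomes $n-p+\gamma(p-1)=\shi$. So part (a), applied with $\gamma$, shows that $u$ is a solution in $\Omega$.\qed

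\subsection{Proof of Theorem~\ref{T1}}
Under \eqref{gap} we have $\slo=s_p=\shi$. Hence (ii) and (iii) are equivalent by Lemma~\ref{lem:comp}, and (i) and (iii) are equivalent by parts (a) and (b) of Theorem~\ref{T2}.\qed

\end{document}
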